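# The quantum Young inequality from the arithmetic–geometric mean inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Liu and Wu proved Young's convolution inequality on Frobenius von Neumann algebras by noncommutative complex interpolation. We give an elementary proof of the full theorem. We expand in spectral projections, take absolute values of the coefficients, and apply the scalar arithmetic–geometric mean inequality once. The same computation proves the sharp reverse Young inequality that they conjectured for subfactors.

## 1. Statements

Let $M$ be a von Neumann algebra with a faithful normal finite trace $\tau$, not necessarily normalized. Write $\|x\|_p=\tau(|x|^p)^{1/p}$ for $0<p<\infty$, and $\|x\|_\infty$ for the operator norm.

Let $k>0$. Following [HLW], a *Frobenius von Neumann $k$-algebra* (FN $k$-algebra) consists of such a pair $(M,\tau)$, a bilinear map $*:M\times M\to L^1(M)$, and a trace-preserving $*$-anti-automorphism $\rho$ of $M$, subject to:

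- **(A1)** $\|x*y\|_1\le k\|x\|_1\|y\|_1$ for all $x,y\in M$.
- **(A2)** $\tau((x*y)z)=\tau((\rho(z)*x)\rho(y))$ for all $x,y,z\in M$.
- **(A3)** If $x,y\ge0$, then $x*y\ge 0$ and $\tau(x*y)=k\tau(x)\tau(y)$.

Conditions (A1) and (A3) are the defining properties of a good $k$-convolution in [HLW], and (A2) is Frobenius reciprocity. If the convolution is given as the dual of a comultiplication $\Delta$ of norm $k$, then (A1) is just the bound $|\langle x\otimes y,\Delta(z)\rangle|\le k\|x\|_1\|y\|_1\|z\|_\infty$.

The main theorem of [HLW] on these algebras is their Theorem 1.3, restated there as Theorem 3.7.

**Theorem 1 (quantum Young inequality).** *In an FN $k$-algebra, let $1\le p,q,r\le\infty$ satisfy $1+\frac1r=\frac1p+\frac1q$. Then for all $x,y\in M$,*
$$\|x*y\|_r\le k\|x\|_p\|y\|_q .$$

Our proof also yields the reverse inequality.

**Theorem 2 (reverse inequality).** *In an FN $k$-algebra, let $0<p,q,r\le1$ satisfy $1+\frac1r=\frac1p+\frac1q$. Then for all positive $x,y\in M$,*
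$$\|x*y\|_r\ge k\|x\|_p\|y\|_q .$$

## 2. Earlier work and what is new

**Earlier proofs.** Young's inequality was proved for irreducible subfactor planar algebras in [JLW], for locally compact quantum groups in [LWW], and for fusion bialgebras in [LPW]. Theorem 1 unifies the first and third of these results.

The proof in [HLW] passes through four intermediate norm estimates. It uses the noncommutative Hölder inequality and three applications of the noncommutative Riesz–Thorin theorem [K]. The interpolation can also be organized multilinearly, as in the recent proof for quantum tori [QT1, Theorem 4.1]. Either way, it rests on complex powers of operators and the three-lines theorem. Complex interpolation is the simplest earlier route to Theorem 1 that I know.

For irreducible subfactor planar algebras of index $\delta^2$, the reverse inequality was proved with the non-sharp constant $\delta^{1-2/r}$ in [HLW, Theorem 3.9]. The sharp constant $\delta^{-1}$ is their Conjecture 3.1.

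**What is new.**

1. Theorem 1 is proved without interpolation or complex analysis. The proof covers all exponents, non-self-adjoint elements and infinite-dimensional algebras. It does not assume Hölder's inequality or $L^p$ duality for $1<p<\infty$.
2. Theorem 2 proves Conjecture 3.1 of [HLW] and extends it to every FN $k$-algebra. I know of no earlier proof.

The only operator theory used is the polar decomposition, the spectral theorem, and the basic facts
$$|\tau(h)|\le\|h\|_1=\|h^*\|_1,\qquad \|ahb\|_1\le\|a\|_\infty\|h\|_1\|b\|_\infty .$$

**Credit for the ingredients.** The scalar inequality (4) below underlies the textbook proof of the classical Young inequality [LL, §4.2]. Summing it against a nonnegative kernel is an instance of the multilinear Schur test [GT]. The classical reverse inequality is due to Leindler [L]. Passing to commutative data by polar decomposition is also a known device. In [QT2, §3] it is combined with diffuse abelian subalgebras and a conditional expectation to obtain O'Neil's inequality from the bounds (1) below.

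The observation that joins these ingredients is (3): the endpoint bounds survive when each spectral coefficient is replaced by its absolute value.

## 3. Proof of Theorem 1

Put $T(x,y,z)=\tau((x*y)z)$. By (A1), $|T(x,y,z)|\le k\|x\|_1\|y\|_1\|z\|_\infty$. Applying (A2) twice gives
$$T(x,y,z)=T(\rho z,\,x,\,\rho y)=T(\rho^2y,\,\rho z,\,\rho x).\tag{R}$$
The map $\rho$ preserves $\|\cdot\|_1$ and $\|\cdot\|_\infty$, since it preserves $\tau$ and spectra and satisfies $|\rho(x)|=\rho(|x^*|)$. Hence
$$|T(x,y,z)|\le k\min\big\{\|x\|_\infty\|y\|_1\|z\|_1,\ \|x\|_1\|y\|_\infty\|z\|_1,\ \|x\|_1\|y\|_1\|z\|_\infty\big\}.\tag{1}$$

Let $s$ be the exponent conjugate to $r$, so that $\frac1p+\frac1q+\frac1s=2$. We prove the dual form of the theorem:
$$|T(x,y,z)|\le k\|x\|_p\|y\|_q\|z\|_s\qquad(x,y,z\in M).\tag{2}$$
If one of $p,q,s$ is infinite, the other two equal $1$, and (2) is contained in (1). So assume that all three are finite.

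**Step 1: expand.** Write $x=u|x|$. The elements $u\lfloor n|x|\rfloor/n$ converge to $x$ in operator norm and have $p$-norm at most $\|x\|_p$. The same applies to $y$ and $z$. Since $\tau(1)<\infty$, (1) shows that $T$ is continuous in operator norm. We may therefore assume that the polar decompositions are finite sums
$$x=u\sum_i a_ie_i,\qquad y=v\sum_j b_jf_j,\qquad z=w\sum_l c_lg_l .$$
Here $u,v,w$ are partial isometries, the coefficients are positive, and each of $(e_i)$, $(f_j)$, $(g_l)$ is a family of mutually orthogonal projections. By homogeneity we may also assume $\|x\|_p=\|y\|_q=\|z\|_s=1$, that is,
$$\sum_i a_i^p\,\tau(e_i)=\sum_j b_j^q\,\tau(f_j)=\sum_l c_l^s\,\tau(g_l)=1 .\tag{N}$$

**Step 2: take absolute values.** Put $m_{ijl}=|T(ue_i,vf_j,wg_l)|$. Then
$$\sum_i m_{ijl}\le k\,\tau(f_j)\tau(g_l),\qquad \sum_j m_{ijl}\le k\,\tau(e_i)\tau(g_l),\qquad \sum_l m_{ijl}\le k\,\tau(e_i)\tau(f_j).\tag{3}$$
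Indeed, fix $j,l$ and choose scalars $\omega_i$ of modulus one with $m_{ijl}=\omega_i\,T(ue_i,vf_j,wg_l)$. Then
$$\sum_i m_{ijl}=T\Big(u\sum_i\omega_ie_i,\ vf_j,\ wg_l\Big).$$
The first argument has operator norm at most $1$, while $\|vf_j\|_1\le\tau(f_j)$ and $\|wg_l\|_1\le\tau(g_l)$. So the first bound in (1) gives the first bound in (3). The other two follow in the same way.

**Step 3: apply AM–GM.** The numbers
$$\alpha=1-\tfrac1p,\qquad \beta=1-\tfrac1q,\qquad \gamma=1-\tfrac1s$$
are nonnegative and sum to $1$. In particular $\beta+\gamma=\frac1p$, $\alpha+\gamma=\frac1q$ and $\alpha+\beta=\frac1s$. For $a,b,c>0$, the weighted AM–GM inequality gives
$$abc=(b^qc^s)^\alpha(a^pc^s)^\beta(a^pb^q)^\gamma\ \le\ \alpha\,b^qc^s+\beta\,a^pc^s+\gamma\,a^pb^q.\tag{4}$$
Therefore
$$|T(x,y,z)|\le\sum_{i,j,l}m_{ijl}\,a_ib_jc_l\le\sum_{i,j,l}m_{ijl}\big(\alpha\,b_j^qc_l^s+\beta\,a_i^pc_l^s+\gamma\,a_i^pb_j^q\big).$$
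Each term in the bracket omits one index. Sum over that index using (3), and then over the other two using (N). The total is at most $k(\alpha+\beta+\gamma)=k$. This proves (2).

**Step 4: choose $z$.** The theorem follows from (2) by the usual choice of test element, which we include for completeness. Write $h=x*y=U|h|$ and $C=k\|x\|_p\|y\|_q$. The case $r=1$ is (A1).

If $1<r<\infty$, let $E=\mathbf 1_{(0,n]}(|h|)$, $A=\tau(|h|^rE)$ and $z=|h|^{r-1}EU^*$. Then $\tau(hz)=A$ and $\|z\|_s=A^{1/s}$. Thus (2) gives $A^{1/r}\le C$. Let $n\to\infty$.

If $r=\infty$, let $E=\mathbf 1_{(C,\infty)}(|h|)$ and $z=EU^*$. Then (2) gives $\tau(|h|E)\le C\tau(E)$. Since $\tau$ is faithful, this forces $E=0$, so $\|h\|_\infty\le C$. ∎

**Remark.** Steps 1–4 use only the bounds (1), and $x,y,z$ may lie in three different tracial von Neumann algebras. So the proof also derives the quantum torus inequality of [QT1], for bounded inputs, from its three endpoint cases.

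## 4. Proof of Theorem 2

If $r=1$, then $p=q=1$ and the claim is (A3). Let $r<1$ and put $s=r/(r-1)<0$. Define $\alpha,\beta,\gamma$ as in Step 3. They still sum to $1$, but now $\alpha,\beta\le0$ and $\gamma=1/r>0$.

The identity in (4) can be rewritten as
$$a^pb^q=(abc)^{1/\gamma}\,(b^qc^s)^{-\alpha/\gamma}\,(a^pc^s)^{-\beta/\gamma}.$$
The three outer exponents are nonnegative and sum to $1$. So AM–GM now gives
$$abc\ \ge\ \alpha\,b^qc^s+\beta\,a^pc^s+\gamma\,a^pb^q.\tag{5}$$
By continuity this holds for all $a,b\ge0$ and $c>0$.

We claim that, for positive $x,y$ and positive invertible $z$,
$$T(x,y,z)\ge k\,\|x\|_p\|y\|_q\,\tau(z^s)^{1/s}.\tag{6}$$
Both sides converge when $x,y,z$ are uniformly approximated by nonnegative step functions of themselves. So we may assume
$$x=\sum_i a_ie_i,\qquad y=\sum_j b_jf_j,\qquad z=\sum_l c_lg_l,$$
where $a_i,b_j\ge0$, $c_l>0$, and each finite family of projections sums to $1$. By homogeneity we may assume (N).

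By (A3), the numbers $m_{ijl}=T(e_i,f_j,g_l)$ are nonnegative. By (A3) and (R), all positive $e,f,g\in M$ satisfy
$$T(1,f,g)=k\tau(f)\tau(g),\qquad T(e,1,g)=k\tau(e)\tau(g),\qquad T(e,f,1)=k\tau(e)\tau(f).\tag{7}$$
Thus all three bounds in (3) hold with equality. Summing (5) against $m_{ijl}$ gives
$$T(x,y,z)=\sum_{i,j,l}m_{ijl}\,a_ib_jc_l\ge k(\alpha+\beta+\gamma)=k,$$
which proves (6).

Now $h=x*y$ is positive, and it is bounded by Theorem 1. For $\varepsilon>0$, put
$$z=(h+\varepsilon)^{r-1},\qquad A_\varepsilon=\tau\big((h+\varepsilon)^r\big)=\tau(z^s).$$
By (6),
$$A_\varepsilon\ \ge\ \tau(hz)\ \ge\ k\|x\|_p\|y\|_q\,A_\varepsilon^{1/s}.$$
Hence $A_\varepsilon^{1/r}\ge k\|x\|_p\|y\|_q$. Let $\varepsilon\to0$. ∎

**Sharpness.** By (7), $1*1=k\tau(1)1$. So $x=y=1$ gives equality in both theorems, and the constant $k$ is optimal in every nonzero FN $k$-algebra.

## 5. Entropy and subfactors

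**The entropic inequality.** Let $H(x)=-\tau(x\log x)$, and let $x,y\ge0$ have trace $1/k$. Theorem 1 with $q=1$ gives $\tau((x*y)^r)\le\tau(x^r)$ for $1\le r<\infty$, with equality at $r=1$.

As in [HLW], differentiate at $r=1$. This is legitimate because $(t^r-t)/(r-1)\to t\log t$ uniformly on bounded subsets of $[0,\infty)$ as $r\downarrow1$. We get $H(x*y)\ge H(x)$. Taking $p=1$ instead gives $H(x*y)\ge H(y)$. Therefore
$$H(x*y)\ge\theta H(x)+(1-\theta)H(y)\qquad(0\le\theta\le1).$$
So [HLW, Theorem 1.4] also needs no interpolation.

**Subfactors.** Let $\mathscr P$ be a subfactor planar algebra of index $\delta^2$. Take $M=\mathscr P_{2,\pm}$ with the unnormalized Markov trace $\mathrm{Tr}$. To apply Theorem 2, we recall why $M$ is an FN $\delta^{-1}$-algebra when $\mathscr P$ is irreducible.

Write $x\otimes y$ for two boxes placed side by side. Let $V$ be the diagram with two lower and four upper endpoints, in which the outer strings pass through and the two middle upper endpoints are joined. By definition,
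$$x*y=V^*(x\otimes y)V,\qquad \langle\Delta(z),x\otimes y\rangle=\langle z,x*y\rangle .$$
For positive $z\in M$ and positive $t\in M\otimes M$, put $\xi=t^{1/2}Vz^{1/2}$. The positivity axiom of $\mathscr P$ gives
$$\langle\Delta(z),t\rangle=\mathrm{Tr}(zV^*tV)=\mathrm{Tr}(\xi^*\xi)\ge0 .$$
Hence $\Delta(z)\ge0$. This proves the positivity of the comultiplication [HLW, Theorem 1.1], with no irreducibility assumption. It is their argument read through the trace pairing, which removes the need for a conditional expectation.

Now let $\mathscr P$ be irreducible. Closing the outer strings of $x*y$ produces the scalars $\mathrm{Tr}(x)/\delta$ and $\mathrm{Tr}(y)/\delta$ and one closed loop. Thus $\mathrm{Tr}(x*y)=\delta^{-1}\mathrm{Tr}(x)\mathrm{Tr}(y)$, that is, $\Delta(1)=\delta^{-1}1$. Together with positivity, this gives (A3).

A positive linear map between unital $C^*$-algebras attains its norm at $1$ [RD]. So $\|\Delta\|=\delta^{-1}$, which gives (A1). Finally, (A2) holds with $\rho$ the rotation by $180^\circ$ [JLW, Lemma 3.4]. Theorem 2 therefore gives the conjectured inequality.

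**Corollary 3 ([HLW, Conjecture 3.1]).** *Let $\mathscr P$ be an irreducible subfactor planar algebra of index $\delta^2$. If $x,y\in\mathscr P_{2,\pm}$ are positive and $0<p,q,r\le1$ satisfy $1+\frac1r=\frac1p+\frac1q$, then*
$$\|x*y\|_r\ge\delta^{-1}\|x\|_p\|y\|_q .$$
*The constant $\delta^{-1}$ is optimal.*

## References

[GT] L. Grafakos and R. H. Torres, *A multilinear Schur test and multiplier operators*, J. Funct. Anal. 187 (2001), 1–24.

[HLW] L. Huang, Z. Liu and J. Wu, *Quantum convolution inequalities on Frobenius von Neumann algebras*, arXiv:2204.04401 (2022). Numbering refers to the arXiv version.

[JLW] C. Jiang, Z. Liu and J. Wu, *Noncommutative uncertainty principles*, J. Funct. Anal. 270 (2016), 264–311.

[K] H. Kosaki, *Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces*, J. Funct. Anal. 56 (1984), 29–78.

[L] L. Leindler, *On a certain converse of Hölder's inequality. II*, Acta Sci. Math. (Szeged) 33 (1972), 217–223.

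[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[LPW] Z. Liu, S. Palcoux and J. Wu, *Fusion bialgebras and Fourier analysis*, Adv. Math. 390 (2021), 107905.

[LWW] Z. Liu, S. Wang and J. Wu, *Young's inequality for locally compact quantum groups*, J. Operator Theory 77 (2017), 109–131.

[QT1] *Convolution on quantum tori I: Sharp Young inequalities and endpoint Sobolev embeddings*, arXiv:2611.16350 (2026).

[QT2] F. Sukochev, R. Tastankul, K. Tulenov and D. Zanin, *Convolution on quantum tori II: Noncommutative version of O'Neil inequality and its applications to fractional Sobolev embeddings*, arXiv:2611.38410 (2026).

[RD] B. Russo and H. A. Dye, *A note on unitary operators in $C^*$-algebras*, Duke Math. J. 33 (1966), 413–416.
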